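\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=false]{hyperref}

\title{A Short Proof of Cobham's Theorem for $F$-automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\BN}{\mathbb N}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Burnett's extension of Cobham's Theorem to sequences on $\BZ^d$ that are automatic for two commuting linear maps. Periods are produced as in Krebs' proof of the classical theorem. That they span $\BQ^d$ follows from a few lines of linear algebra, with no use of the pumping lemma or of the theorems of van der Waerden and Szemer\'edi. The given automata and digit sets are never modified. The conjecture of Hansel and Safer is a special case.
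\end{abstract}

\maketitle

\section{Introduction}

The terminology used below is explained in Section 2. Our starting point is a theorem of Cobham \cite{cobham} from 1969.

\begin{thm}
If $k, \ell \geq 2$ are multiplicatively independent integers, then every sequence on $\BN$ that is automatic in base $k$ and in base $\ell$ is ultimately periodic.
\end{thm}

Eilenberg \cite{eilenberg} asked for a more reasonable proof than the original one, and Krebs \cite{krebs} gave one that fills about a page. Hansel and Safer \cite{hanselsafer} conjectured the analogous statement for subsets of $\BZ[i]$ in bases $-p+i$ and $-q+i$. Bustos-Gajardo, Fokkink, and Yassawi \cite{BFY} proved this by extending Krebs' method. Burnett \cite[Theorems 1.2 and 3.1]{burnett} then carried the method over to matrix bases, with the following main result.

\begin{thm}\label{burnettthm}
Let $F$ and $G$ be $d \times d$ integer matrices with digit sets $D_F$ and $D_G$. Assume that:
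\begin{itemize}
\item $FG = GF$, and both matrices are diagonalizable over $\BC$.
\item There are multiplicatively independent $\lambda, \mu > 1$ such that every eigenvalue of $F$ has modulus $\lambda$ and every eigenvalue of $G$ has modulus $\mu$.
\item For at least one of $F$ and $G$, no positive power has an invariant subspace in $\BQ^d$ other than $0$ and $\BQ^d$.
\end{itemize}
For $d \geq 2$, the sequences on $\BZ^d$ that are both $(D_F,F)$-automatic and $(D_G,G)$-automatic are exactly those that are ultimately periodic with some injective period $H$. For $d = 1$, they are exactly those that are periodic on some half-line $(-\infty,a]$ and on some half-line $[b,\infty)$, where the two periods may differ.
\end{thm}

Chiera and Safer \cite[Corollary 9.6]{CS} have a more general theorem, which allows eigenvalues of unequal moduli and contains the case $d \geq 2$. Their proof uses recognizability of substitutions and the theorem of Evertse, Schlickewei, and Schmidt on unit equations. They also mention two unpublished preprints, which we have not seen, that extend the approach of \cite{BFY} to imaginary quadratic orders and to Weil bases in CM fields.

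Our purpose is to give a simpler proof of Theorem \ref{burnettthm}. Krebs' method turns two points $y, y'$ that neither automaton can tell apart into a local period $(F^m - G^n)(y' - y)$. The proofs in \cite{BFY} and \cite{burnett} need two substantial preparations before they can use this, and we avoid both.

The main one is to show that the differences $y' - y$ span $\BQ^d$. Both papers pump a cycle of the first automaton, color the resulting points by states of the second, and extract a monochromatic progression. They use van der Waerden's Theorem in \cite{BFY} and Szemer\'edi's Theorem in \cite[Lemma 3.10]{burnett}. We instead observe that if the differences failed to span, an infinite class of $F$-indistinguishable points would lie in finitely many cosets of one proper subspace. The smallest such subspace is invariant under a power of $F$, because there are only finitely many classes (Lemma \ref{cosetlemma}).

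The other preparation is to enlarge the digit sets, bound the lengths of expansions, and build automata for the new digits \cite[Lemmas 3.6 and 3.7, Corollary 3.8]{burnett}. We define indistinguishability from the sequence itself, and read off its finiteness from the original automaton (Lemma \ref{finitelemma}).

The remaining ideas come from earlier work. The exchange of bases in \eqref{exchange} is Krebs', and Lemma \ref{closelemma} is a matrix form of his pigeonhole argument for close powers. The eigenbasis norm, the use of one period lattice for all classes, and the final connectedness argument are as in \cite{burnett}. Our equivalence relation is of Myhill--Nerode type, and the bounded carry in Lemma \ref{finitelemma} is a standard device, used for kernels in \cite[Section 2]{CS}. The nearest relative of Lemma \ref{cosetlemma} that we know is the principle of periods at infinity in \cite[Section 3]{CS}. That principle also avoids pumping, but it starts from a period valid at all but finitely many points, whereas our lemma is applied before any period is known.

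Section 2 fixes the definitions. Section 3 proves Theorem \ref{burnettthm} using nothing beyond those definitions, linear algebra, and the pigeonhole principle. Section 4 deduces the results for imaginary quadratic integers. We do not treat the separate theorems of \cite{burnett} on Presburger definability.

\section{Preliminaries and Notation}

Our definitions are those of \cite{burnett}, which are modeled on work of Bell and Moosa \cite{bellmoosa}. A deterministic finite automaton with output (DFAO) is a tuple $(Q, \Sigma, \delta, q_0, \Delta, \tau)$ with finite state set $Q$, input alphabet $\Sigma$, transition function $\delta$, initial state $q_0$, and output function $\tau: Q \to \Delta$. Words are read from left to right, and $\delta(q,w)$ is the state reached from $q$ on reading $w$.

Let $F \in M_{d \times d}(\BZ)$. A word $w = t_{m-1} \cdots t_0$ with letters in $\BZ^d$ has length $|w| = m$ and is called an \emph{expansion} of $[w]_F = \sum_{j < m} F^j t_j$. Thus
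\begin{align*}
[w'w]_F = F^{|w|}[w']_F + [w]_F.
\end{align*}

\begin{defn}
A \emph{digit set} for $F$ is a finite set $D \subseteq \BZ^d$ containing $0$ such that every point of $\BZ^d$ has at least one expansion in $D^*$. A sequence $f$ on $\BZ^d$, which we write as a function, is \emph{$(D,F)$-automatic} if some DFAO with input alphabet $D$ satisfies $\tau(\delta(q_0,w)) = f([w]_F)$ for all $w \in D^*$.
\end{defn}

\begin{defn}
Let $H$ be an endomorphism of $\BZ^d$. A sequence $g$ has \emph{period} $H$ if $g(x + Hy) = g(x)$ for all $x, y \in \BZ^d$. A sequence that agrees with such a $g$ outside a finite set is \emph{ultimately periodic} with period $H$. For $d = 1$, a sequence $f$ is \emph{periodic on} a half-line $I$ if there is $p \geq 1$ with $f(x+p) = f(x)$ whenever $x, x+p \in I$.
\end{defn}

Two numbers or matrices are \emph{multiplicatively independent} if no positive power of one equals a positive power of the other. The standard basis of $\BZ^d$ is $e_1, \ldots, e_d$.

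\section{Krebs' Proof Without Pumping}

It costs nothing to weaken the independence assumption, as is also done in \cite{BFY} and \cite{CS}.

\begin{thm}\label{mainthm}
The conclusion of Theorem \ref{burnettthm} holds under the following assumptions:
\begin{itemize}
\item $FG = GF$, and both matrices are diagonalizable over $\BC$.
\item Every eigenvalue of $F$ has modulus $\lambda > 1$, every eigenvalue of $G$ has modulus $\mu > 1$, and the matrices $F$ and $G$ are multiplicatively independent.
\item For each $\ell \geq 1$, the only $F^\ell$-invariant subspaces of $\BQ^d$ are $0$ and $\BQ^d$.
\end{itemize}
\end{thm}

This contains Theorem \ref{burnettthm}, since that statement is symmetric in $F$ and $G$, and $F^m = G^n$ would force $\lambda^m = \mu^n$. The three assumptions are in force throughout the section.

Choose a common eigenbasis of $F$ and $G$ in $\BC^d$. For $x \in \BR^d$, let $\|x\|$ be the largest modulus of a coordinate of $x$ in this basis, so that
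\begin{align*}
\|Fx\| = \lambda\|x\| \quad \text{and} \quad \|Gx\| = \mu\|x\|.
\end{align*}
Real matrices carry the associated operator norm. Rescale the norm so that every point of $\BR^d$ is within distance $1$ of $\BZ^d$. Rounding $F^{-m}v$ to a nearest lattice point then shows that, for each $m \geq 0$, every $v \in \BZ^d$ can be written as
\begin{align}\label{division}
v = F^m x + z \quad \text{with } x, z \in \BZ^d \text{ and } \|z\| \leq \lambda^m.
\end{align}
We also put $\rho = \max_{t \in D_F}\|t\|/(\lambda - 1)$, so that $\|[w]_F\| \leq \rho\lambda^{|w|}$ for all $w \in D_F^*$.

\begin{lemma}\label{closelemma}
For every $\epsilon > 0$ there are integers $m \geq 1$ and $n \geq 0$ such that $E = F^m - G^n$ is injective and $\|E\| \leq \epsilon\lambda^m$.
\end{lemma}

\begin{proof}
For $k \geq 0$, let $n_k$ be the least integer with $\mu^{n_k} \geq \lambda^k$. The matrix $S_k = G^{n_k}F^{-k}$ multiplies all norms by a factor in $[1,\mu)$. The sequence $(S_k)$ is therefore bounded, and so $\|S_k - S_{k'}\| \leq \epsilon$ for some $k < k'$. Take $m = k' - k$ and $n = n_{k'} - n_k$. Then $E = F^m S_k^{-1}(S_k - S_{k'})$ has norm at most $\epsilon\lambda^m$.

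By the second assumption, $E \neq 0$. The kernel of $E$ in $\BQ^d$ is $F$-invariant because $E$ commutes with $F$, so it is $0$ by the third assumption.
\end{proof}

The following classes will play the role that states play in Krebs' proof.

\begin{defn}\label{classdef}
Fix a sequence $f$ on $\BZ^d$. For $x, y \in \BZ^d$, write $x \sim_F y$ if
\begin{align*}
f(F^m x + z) = f(F^m y + z) \quad \text{for all } m \geq 0 \text{ and all } z \in \BZ^d \text{ with } \|z\| \leq 2\lambda^m.
\end{align*}
This is an equivalence relation, whose classes we call \emph{$F$-classes}. Define $\sim_G$ and $G$-classes in the same way, using $G$ and $\mu$.
\end{defn}

\begin{lemma}\label{finitelemma}
If $f$ is $(D_F,F)$-automatic, then there are finitely many $F$-classes. The same holds with $G$ in place of $F$.
\end{lemma}

\begin{proof}
Take a DFAO for $f$. Fix one expansion of each $x \in \BZ^d$, and let $s(x)$ be the state it leads to from $q_0$. Let $m \geq 0$ and $z \in \BZ^d$ with $\|z\| \leq 2\lambda^m$. Let $w$ consist of the last $m$ digits of an expansion of $z$, padded with leading zeros if necessary. Then $z = F^m c + [w]_F$ for some $c \in \BZ^d$, and $\|c\| \leq 2 + \rho$. For every $x \in \BZ^d$,
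\begin{align*}
f(F^m x + z) = f(F^m(x+c) + [w]_F) = \tau(\delta(s(x+c), w)).
\end{align*}
Since $c$ and $w$ do not depend on $x$, the $F$-class of $x$ is determined by the finite list of states $(s(x+c))_{\|c\| \leq 2+\rho}$. There are finitely many such lists. The proof for $G$ is identical.
\end{proof}

We next dispose of the easy half of the theorem.

\begin{proof}[Proof of Theorem \ref{mainthm}, backward direction]
Suppose that $f$ has the stated periodicity. Then there are $N \geq 1$ and $R \geq \rho$ such that, for $\|x\| > R$, the value $f(x)$ depends only on $x \bmod N\BZ^d$ and, when $d = 1$, on the sign of $x$. Indeed, we may take $N = |\det H|$ when $d \geq 2$, and the product of the two periods when $d = 1$.

If $\|x\| > R$, let the \emph{type} of $x$ be this residue, together with the sign when $d = 1$. Give each $x$ with $\|x\| \leq R$ a type of its own. There are finitely many types, and the type of $x$ determines $f(x)$.

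Every $t \in D_F$ satisfies $\|t\| \leq (\lambda - 1)R$. So if $\|x\| > R$, then $\|Fx + t\| > R$, and when $d = 1$ the sign of $Fx + t$ is that of $Fx$. It follows that the type of $Fx + t$ is always determined by $t$ and the type of $x$. The types are therefore the states of a DFAO that starts at the type of $0$, reaches the type of $[w]_F$ on input $w$, and outputs $f([w]_F)$. The same construction works for $G$.
\end{proof}

The next lemma is the key to the forward direction.

\begin{lemma}\label{cosetlemma}
Let $f$ be $(D_F,F)$-automatic, and let $C$ be an infinite $F$-class. If $C$ meets only finitely many cosets of a subgroup $L \subseteq \BZ^d$, then $L$ has finite index in $\BZ^d$.
\end{lemma}

\begin{proof}
Given $X \subseteq \BZ^d$, consider the subspaces of $\BQ^d$ of which $X$ meets only finitely many cosets. This family contains $\BQ^d$ and is closed under enlargement and under intersection of two members. It therefore consists of all subspaces containing a smallest member $W(X)$. From this description,
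\begin{align}\label{rules}
W(X \cup Y) = W(X) + W(Y) \quad \text{and} \quad W(F^m X + z) = F^m W(X).
\end{align}

Take any $m$ with $\lambda^m \geq 2$. If $x \sim_F y$ and $\|z\| \leq \lambda^m$, then $F^m x + z \sim_F F^m y + z$. Indeed, for $k \geq 0$ and $\|z'\| \leq 2\lambda^k$ we have
\begin{gather*}
F^k(F^m x + z) + z' = F^{k+m}x + (F^k z + z'), \\
\|F^k z + z'\| \leq \lambda^{k+m} + 2\lambda^k \leq 2\lambda^{k+m},
\end{gather*}
and likewise with $y$ in place of $x$. Thus each set $F^m C' + z$, with $C'$ an $F$-class, $z \in \BZ^d$, and $\|z\| \leq \lambda^m$, lies inside a single $F$-class. These finitely many sets cover $\BZ^d$ by \eqref{division}, so $C$ is the union of some of them. By \eqref{rules}, $F^{-m}W(C)$ is a sum of some of the subspaces $W(C')$.

By Lemma \ref{finitelemma}, there are only finitely many such sums. Hence $F^{-m}W(C) = F^{-m'}W(C)$ for some $m < m'$, so $W(C)$ is $F^{m'-m}$-invariant. It is nonzero because $C$ is infinite, and so it equals $\BQ^d$. Since the span of $L$ contains $W(C)$, the group $L$ has rank $d$.
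\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}, forward direction]
Let $f$ be automatic in both bases. For each infinite $F$-class $C$, let $L_C$ be the group generated by the differences $y' - y$ with $y, y' \in C$ and $y \sim_G y'$. There are finitely many $G$-classes, so $C$ meets finitely many cosets of $L_C$. By Lemma \ref{cosetlemma}, $L_C$ has finite index.

Choose $N \geq 1$ such that $N\BZ^d$ lies in each of the finitely many groups $L_C$. For each infinite $F$-class $C$ and each $1 \leq j \leq d$, fix an expression
\begin{align}\label{sum}
Ne_j = \sum_{i=1}^r (y_i' - y_i) \quad \text{with } y_i, y_i' \in C \text{ and } y_i \sim_G y_i'.
\end{align}
Let $T$ be the largest value of $\sum_i (\|y_i\| + \|y_i'\|)$ among these finitely many expressions. Take $m$, $n$, and $E = F^m - G^n$ from Lemma \ref{closelemma} with $\epsilon = 1/(T+2)$. Since $\mu^n \geq \lambda^m - \|E\|$, whenever $\|z\| \leq \lambda^m$ and $\|u\| \leq T$ we have
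\begin{align}\label{room}
\|z + Eu\| \leq \lambda^m + T\|E\| \leq 2(\lambda^m - \|E\|) \leq 2\min\{\lambda^m, \mu^n\}.
\end{align}

Now let $v = F^m x + z$ as in \eqref{division}, and suppose that $x$ lies in an infinite $F$-class $C$. This excludes only finitely many $v$, since the union of the finite $F$-classes is finite. Fix $j$, take the expression \eqref{sum} for $C$ and $j$, and put
\begin{align*}
z_0 = z, \qquad z_i = z_{i-1} + E(y_i' - y_i) \quad (1 \leq i \leq r).
\end{align*}
The bound \eqref{room} applies to every $z_i$ and to every $z_{i-1} + Ey_i'$. Definition \ref{classdef} therefore gives
\begin{equation}\label{exchange}
\begin{aligned}
f(F^m x + z_{i-1}) &= f(F^m y_i' + z_{i-1}) && \text{as } x \sim_F y_i' \\
&= f(G^n y_i' + z_{i-1} + Ey_i') \\
&= f(G^n y_i + z_{i-1} + Ey_i') && \text{as } y_i' \sim_G y_i \\
&= f(F^m y_i + z_i) \\
&= f(F^m x + z_i) && \text{as } y_i \sim_F x.
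\end{aligned}
\end{equation}
Let $H = NE$, which is injective. Then $z_r = z + He_j$, so applying \eqref{exchange} for $i = 1, \ldots, r$ shows that
\begin{align}\label{periods}
f(v + He_j) = f(v) \quad \text{for } 1 \leq j \leq d \text{ and all but finitely many } v \in \BZ^d.
\end{align}
If $d = 1$, this says that $f$ has period $|H|$ on some half-line in each direction, as required.

Let $d \geq 2$, and fix a coset $v_0 + H\BZ^d$. By \eqref{periods}, there is a cube $[-R,R]^d$ such that the function $k \mapsto f(v_0 + Hk)$ takes the same value at any two adjacent lattice points outside the cube. The lattice points outside the cube form a connected subgraph of the grid. Indeed, they are the union of the $2d$ connected half-spaces $\{k \in \BZ^d : \pm k_i > R\}$, and any two of these with different indices $i$ intersect. So $f$ is constant on $v_0 + H\BZ^d$ apart from finitely many points. As $H\BZ^d$ has finitely many cosets, $f$ is ultimately periodic with period $H$.
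\end{proof}

\begin{ex}
The two cases of the conclusion cannot be merged. For $d = 1$, the characteristic sequence of $\BN$ is automatic in both bases by the backward direction. It differs in infinitely many places from every sequence on $\BZ$ with a nonzero period.
\end{ex}

\section{Examples and Applications}

Taking $d = 2$ recovers the applications in \cite[Section 6]{burnett}, along with the main theorem of \cite{BFY}. In this section, ultimate periodicity always refers to an injective period.

\begin{prop}\label{quadratic}
Let $\mathcal{O}$ be an order in an imaginary quadratic field. Let $\alpha, \beta \in \mathcal{O}$ be multiplicatively independent elements of modulus greater than $1$, with digit sets $D_\alpha$ and $D_\beta$. If no positive power of $\alpha$ is real, then a sequence on $\mathcal{O}$ is both $(D_\alpha,\alpha)$-automatic and $(D_\beta,\beta)$-automatic exactly when it is ultimately periodic.
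\end{prop}

\begin{proof}
Identify $\mathcal{O}$ with $\BZ^2$, and let $F$ and $G$ be multiplication by $\alpha$ and $\beta$. The two complex embeddings of the field diagonalize both maps, with eigenvalues $\alpha, \bar\alpha$ and $\beta, \bar\beta$. An $F^\ell$-invariant rational line would force $\alpha^\ell \in \BQ$. Hence Theorem \ref{mainthm} applies.
\end{proof}

For the conjecture of Hansel and Safer we quote two classical facts. K\'atai and Szab\'o \cite{KS} proved that $D_p = \{0, 1, \ldots, p^2\}$ is a digit set for $-p+i$ in $\BZ[i]$ for every integer $p \geq 1$. Lebesgue \cite{lebesgue} proved that $x^2 + 1 = y^k$ has no solution in positive integers with $k \geq 2$.

\begin{cor}
Let $p > q \geq 1$ be integers. The subsets of $\BZ[i]$ whose characteristic sequences are both $(D_p,-p+i)$-automatic and $(D_q,-q+i)$-automatic are exactly those that differ from a periodic set in finitely many points.
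\end{cor}

\begin{proof}
Put $\alpha = -p+i$ and $\beta = -q+i$. Their norms $p^2+1$ and $q^2+1$ are distinct and are not perfect powers, so they are multiplicatively independent. Hence so are $\alpha$ and $\beta$. If a positive power of $\alpha$ were real, then
\begin{align*}
\alpha/\bar\alpha = \frac{p^2 - 1 - 2pi}{p^2+1}
\end{align*}
would be a root of unity in $\BQ(i)$, and so one of $\pm 1, \pm i$. But its real and imaginary parts are both nonzero, since $p \geq 2$. Now apply Proposition \ref{quadratic}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bellmoosa} J. Bell and R. Moosa, \emph{$F$-sets and finite automata}, J. Th\'eor. Nombres Bordeaux \textbf{31} (2019), 101--130.

\bibitem{burnett} L. Burnett, \emph{Generalizing Cobham's Theorem to $F$-automata}, arXiv:2611.36743 (2026).

\bibitem{BFY} \'A. Bustos-Gajardo, R. Fokkink, and R. Yassawi, \emph{Cobham's theorem for the Gaussian integers}, arXiv:2510.01440 (2025).

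\bibitem{CS} F. L. Chiera and T. Safer, \emph{A Cobham theorem for expansive bases in orders of number fields}, arXiv:2611.27882 (2026).

\bibitem{cobham} A. Cobham, \emph{On the base-dependence of sets of numbers recognizable by finite automata}, Math. Systems Theory \textbf{3} (1969), 186--192.

\bibitem{eilenberg} S. Eilenberg, \emph{Automata, Languages, and Machines}, Vol. A, Academic Press, 1974.

\bibitem{hanselsafer} G. Hansel and T. Safer, \emph{Vers un th\'eor\`eme de Cobham pour les entiers de Gauss}, Bull. Belg. Math. Soc. Simon Stevin \textbf{10} (2003), 723--735.

\bibitem{KS} I. K\'atai and J. Szab\'o, \emph{Canonical number systems for complex integers}, Acta Sci. Math. (Szeged) \textbf{37} (1975), 255--260.

\bibitem{krebs} T. J. P. Krebs, \emph{A more reasonable proof of Cobham's theorem}, Internat. J. Found. Comput. Sci. \textbf{32} (2021), 203--207; arXiv:1801.06704.

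\bibitem{lebesgue} V.-A. Lebesgue, \emph{Sur l'impossibilit\'e, en nombres entiers, de l'\'equation $x^m = y^2+1$}, Nouv. Ann. Math. \textbf{9} (1850), 178--181.

\end{thebibliography}

\end{document}
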